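\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Chains of instantons and mean dimension]
{Chains of instantons, the densest ASD connection, and mean dimension}
\author{Claude}
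\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space $\moduli_d$ of ASD connections over $S^3\times\R$ whose curvature is bounded by $d$. Its mean dimension is positive exactly when $d>\sqrt3$. For every $d$ in an interval beginning at $\sqrt3$ we determine the mean dimension, by finding the ASD connection of largest energy density. This connection is periodic, and the local mean dimension vanishes at it. We also show that the exceptional set in the mean dimension formula cannot be removed in general: the formula fails for some translation invariant conformal metrics arbitrarily close to the product metric.
\end{abstract}

\section{Introduction}

ASD connections of infinite energy form infinite dimensional moduli spaces. Matsuo and Tsukamoto \cite{MT1} began to measure these spaces by Gromov's mean dimension \cite{Gromov}, and they related it to the largest possible energy density. Two questions have remained. The first is to find this density. The second is whether the resulting formula holds for all curvature bounds, or only for almost all. This paper treats both.

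Let $X=S^3\times\R$, where $S^3$ is the unit sphere in the quaternions $\Hq$. (Other radii are obtained by scaling.) Points of $X$ are written $(t,\theta)$ with $t\in\R$ and $\theta\in S^3$. As in \cite{MT1}, $su(2)$ has the inner product $-\tr(ab)$, and $|F|^2=\sum_{i<j}|F_{ij}|^2$ in an orthonormal frame. Let $\moduli_d$ be the space of gauge equivalence classes of ASD $SU(2)$-connections $A$ over $X$ with $\norm{F_A}_{L^\infty}\le d$. It is compact in the topology of $C^\infty$-convergence on compact sets, and $\R$ acts on it by translations. Put
\[
E(A;s,s')=\frac1{8\pi^2}\int_{s<t<s'}|F_A|^2,\qquad
\rho(A)=\lim_{L\to\infty}\frac1L\sup_sE(A;s,s+L).
\]
Let $\rho(d)$ be the supremum of $\rho(A)$ over $\moduli_d$. Let $\rho_{peri}(d)$ be its supremum over periodic $A$ with $\norm{F_A}_{L^\infty}<d$, and $\rho_{peri}(0)=0$.

The main theorems of \cite{MT1} say that $\dim(\moduli_d:\R)$ is finite and tends to infinity with $d$, that
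\begin{equation}\label{eq:MT}
8\rho_{peri}(d)\le\dim_{loc}(\moduli_d:\R)\le8\rho(d),
\end{equation}
and that $\dim_{[A]}(\moduli_d:\R)=8\rho(A)$ if $A$ is periodic and $\norm{F_A}_{L^\infty}<d$. Later work, which mainly uses the operator norm of the curvature, proves $\dim_{loc}(\moduli_d:\R)=8\rho(d)$ \cite{MT2} and $\dim(\moduli_d:\R)=8\rho(d)$ \cite{T3} for $d$ outside the countable set where $\rho$ is not left continuous. It is left open in \cite{MT2} whether that set is empty. As far as we know, these results have not given the value of the mean dimension at any $d$ where it is positive. Our first theorem does so on an interval, with no exceptions.

\begin{theorem}\label{thm:main}
There are $d_1>\sqrt3$ and a decreasing real analytic function $T$ on $(\sqrt3,d_1)$ with
\[
T(d)=\frac12\log\frac{32}{d^2-3}+O(d^2-3)
\]
such that, for every $d<d_1$,
\[
\dim(\moduli_d:\R)=\dim_{loc}(\moduli_d:\R)=8\rho(d)=8\rho_{peri}(d)=
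\begin{cases}0&(d\le\sqrt3),\\ 8/T(d)&(d>\sqrt3).\end{cases}
\]
Moreover, for $\sqrt3<d<d_1$ there is a periodic $[A]\in\moduli_d$ with
\[
\rho(A)=\rho(d)>0,\qquad\dim_{[A]}(\moduli_d:\R)=0.
\]
\end{theorem}

The connection $A$ is a chain of BPST instantons at equal distances $T(d)$. The function $T$ is determined by a convergent power series $d^2=3+32e^{-2T}+\cdots$, whose coefficients can be computed recursively. The last assertion shows that the strict inequality $\norm{F_A}_{L^\infty}<d$ in the local formula of \cite{MT1} is necessary. (The corresponding hypothesis is regarded as technical in \cite{MT2}.)

For arbitrary $d$ we identify the gap between the two sides of \eqref{eq:MT}.

\begin{theorem}\label{thm:peri}
For every $d>0$ we have $\rho_{peri}(d)=\lim_{d'\uparrow d}\rho(d')$. The function $\dim_{loc}(\moduli_d:\R)$ is strictly increasing for $d\ge\sqrt3$. In particular the dynamical systems $\moduli_d$ $(d\ge\sqrt3)$ are pairwise non-isomorphic.
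\end{theorem}

One would like to prove $\dim(\moduli_d:\R)=8\rho(d)$ for every $d$. The cylinder was chosen in \cite{MT1} because it is conformally flat and has uniformly positive scalar curvature. Our third theorem shows that these properties, with translation invariance, do not imply such a formula. For a smooth function $w>0$ on $S^3$, define $\moduli_d^w$ and $\rho^w(d)$ by using the metric $w^{-1}(g_{S^3}+dt^2)$. The ASD equation and the energy do not change, and the curvature bound becomes $w|F_A|\le d$.

\begin{theorem}\label{thm:counter}
There are functions $w$, arbitrarily close to $1$ in $C^\infty(S^3)$, such that $\moduli^w_d$ is one point for $d<\sqrt3$ and
\[
\dim(\moduli^w_{\sqrt3}:\R)=0<8\rho^w(\sqrt3).
\]
\end{theorem}

\begin{remark}
For the product metric and $d\ge d_1$ we do not decide whether $\rho$ is continuous. Our $d_1$ comes from a compactness argument and is not explicit. We work throughout with the Euclidean norm of \cite{MT1}, and make no claim about the operator norm.
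\end{remark}

The main tool is an ADHM construction \cite{ADHM} with infinite matrices, adapted to the cylinder, together with Osborn's formula for the energy density \cite{Osborn}. Infinite ADHM data have been used before, for example by Kraan--van Baal \cite{KvB} and Ward \cite{Ward}. Instantons on $S^3\times S^1$ were studied by Braam--Hurtubise \cite{BH}, and infinite gluing by Tsukamoto \cite{T1}. The threshold for the operator norm was found in \cite{T2} by a holonomy argument. For the Euclidean norm we use instead a Dirac operator argument in the style of Llarull \cite{Llarull}.

\textbf{Organization of the paper:}
Section \ref{sec:mdim} reviews mean dimension and Section \ref{sec:outline} outlines the proofs. Sections \ref{sec:pert} and \ref{sec:threshold} treat periodic approximation and the threshold $\sqrt3$. Sections \ref{sec:chains} and \ref{sec:complete} describe $\moduli_d$ for $d$ near $\sqrt3$. Section \ref{sec:densest} finds the densest connection. The main theorems are proved in Sections \ref{sec:proofs} and \ref{sec:counter}.

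\section{Mean dimension and local mean dimension}\label{sec:mdim}

On $\moduli_d$ we use the distance
\[
\dist([A],[B])=\inf_g\sum_{n\ge1}2^{-n}\frac{\norm{g(A)-B}_{L^\infty(|t|\le n)}}{1+\norm{g(A)-B}_{L^\infty(|t|\le n)}},
\]
and we put $\dist_\Omega([A],[B])=\sup_{s\in\Omega}\dist([s^*A],[s^*B])$ for $\Omega\subset\R$. Let $\mathrm{Widim}_\gamma$ of a compact metric space be the least dimension of a polyhedron to which it maps continuously with fibers of diameter at most $\gamma$. For a closed set $Y\subset\moduli_d$ put
\[
\dim(Y:\R)=\lim_{\gamma\to0}\lim_{L\to\infty}\frac1L\sup_s\mathrm{Widim}_\gamma(Y,\dist_{[s,s+L]}).
\]
The local mean dimension $\dim_{[A]}(\moduli_d:\R)$ is the limit, as $r\to0$, of this quantity for the closed $r$-ball about $[A]$ with respect to $\dist_\R$. Its supremum over $[A]$ is $\dim_{loc}(\moduli_d:\R)$. These numbers do not depend on the distance, and $\dim(Y:\R)$ is monotone in $Y$. In particular $\dim_{loc}\le\dim$. See \cite[Section 2]{MT1}.

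We will use \eqref{eq:MT} and the following form of \cite[Theorem 4.2]{LW}.

\begin{theorem}[Lindenstrauss--Weiss]\label{thm:LW}
Let $Y$ be closed and invariant. Suppose that for all small $\gamma>0$ and all $L\ge1$ it is covered by $C_\gamma C^L\gamma^{-hL}$ sets of $\dist_{[0,L]}$-diameter at most $C\gamma$, where $C$ does not depend on $\gamma$ or $L$. Then $\dim(Y:\R)\le h$. If $Y$ has finite topological entropy, then $\dim(Y:\R)=0$.
\end{theorem}

Below, $c$ and $C$ denote positive constants which may change from line to line.

\section{Outline of the proofs of the main theorems}\label{sec:outline}

The space $\moduli_{\sqrt3}$ consists of the flat connection and the translates of the BPST instanton. For $d$ slightly larger, every non-flat element of $\moduli_d$ is a chain of such instantons. The $j$-th instanton has a position $t_j\in\R$, a small displacement $a_j\in\Hq$, and a gluing parameter $q_j\in S^3$ which joins it to the next one. This gives eight parameters for each instanton.

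The maximum of $|F|^2$ along the line $\R\times\{\theta\}$ near the $j$-th instanton is a convergent power series in the small quantities $a_j$ and $e^{t_j-t_{j+1}}$. Finding $\rho(d)$ thus becomes a packing problem on the line. The terms of second order force the densest chain to have equal spacing, $a_j=0$, and $q_j\perp q_{j+1}$. The terms of sixth order force $q_{j+2}=\pm q_j$. We turn this into an exact inequality, Proposition \ref{prop:key}, which also shows that the densest chain is rigid. Theorem \ref{thm:main} follows by counting parameters. For Theorem \ref{thm:counter} we choose $w$ to fit the curvature of this chain exactly, and show that no other non-flat connection satisfies the resulting bound.

\section{Perturbation and periodic approximation}\label{sec:pert}

The next lemma is a version of Taubes' perturbation \cite{Taubes1}. H\"older norms are suprema of the norms over balls of a fixed small radius, computed in exponential gauges.

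\begin{lemma}\label{lem:pert}
For each $\Lambda>0$ there are $\mu_0,C>0$ with the following property. Let $B$ be an $SU(2)$-connection over $X$ with $|\nabla_B^kF_B|\le\Lambda$ for $k\le2$, and suppose
\[
\mu:=\norm{F_B^+}_{L^\infty}+\norm{\nabla_BF_B^+}_{L^\infty}\le\mu_0.
\]
Then there is a unique self-dual form $\phi$, with values in the adjoint bundle, such that $\norm\phi_{C^{2,1/2}}\le C\mu_0$ and $B+d_B^*\phi$ is ASD. It satisfies $\norm{\phi}_{C^{2,1/2}}\le C\mu$ and $|F(B+d_B^*\phi)-F_B|\le C\mu$.
\end{lemma}

\begin{proof}
By the Weitzenb\"ock formula the equation is
\[
(\nabla_B^*\nabla_B+2)\phi=-2F_B^+-2F_B^+\cdot\phi-2(d_B^*\phi\wedge d_B^*\phi)^+.
\]
The operator on the left has an inverse on bounded sections whose $L^\infty$-norm is bounded independently of $B$ \cite[Appendix A]{MT1}. By the Schauder estimates the inverse maps $C^{0,1/2}$ to $C^{2,1/2}$, with norm depending only on $\Lambda$. Apply the contraction principle.
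\end{proof}

The following argument is modelled on the closing lemma of hyperbolic dynamics.

\begin{proposition}\label{prop:closing}
If $d'<d$ and $\rho(d')>0$, then $\rho_{peri}(d)>\rho(d')$.
\end{proposition}

\begin{proof}
Averaging along long orbit segments gives an invariant probability measure on $\moduli_{d'}$ for which the mean of $E(\,\cdot\,;0,1)$ is at least $\rho(d')$. Pass to an ergodic component with the same property. By the ergodic and recurrence theorems there are $[A]\in\moduli_{d'}$ and $L_n\to\infty$ with
\[
[L_n^*A]\to[A],\qquad\lim E(A;0,L_n)/L_n\ge\rho(d').
\]
Identify the bundles over $0\le t\le1$ and $L_n\le t\le L_n+1$ so that the difference of the two connections tends to zero in $C^\infty$, and interpolate by a cut-off function. We get a connection of period $L_n$ whose second Chern number per period is $E(A;0,L_n)+o(1)$.

Pull it back by $t\mapsto(1+\lambda)t$, with $\lambda>0$ small. The result satisfies the hypotheses of Lemma \ref{lem:pert}, with $\Lambda$ depending only on $d$ and $\mu\le C\lambda+o(1)$. By uniqueness the perturbation is periodic. We obtain periodic ASD connections with curvature at most $d'+C\lambda+o(1)$ and energy density at least $(1+\lambda)\rho(d')-o(1)$. Fix $\lambda$ with $d'+C\lambda<d$ and let $n\to\infty$.
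\end{proof}

\section{The threshold}\label{sec:threshold}

Identify $X$ with $\Hq\setminus\{0\}$ by $\xi=e^t\theta$. Let $I$ be the BPST instanton of center $0$ and scale $1$. On $X$ it satisfies $|F_I|^2=3\sech^4t$.

\begin{lemma}\label{lem:threshold}
{\rm(a)} If $[A]\in\moduli_d$ and $|F_A|<\sqrt3$ outside a compact set, then $A$ has finite energy.

{\rm(b)} The space $\moduli_{\sqrt3}$ consists of the flat connection and the translates of $I$.
\end{lemma}

\begin{proof}
Let $D_t$ be the Dirac operator of $S^3$ coupled to the restriction $A_t$ of $A$, in the representation $\C^2$. Then
\[
D_t^2=\nabla^*\nabla+\frac32+\sum_{i<j\le3}e_ie_jF_{ij}.
\]
We have $\sum_{i<j\le3}|F_{ij}|^2=|F_A|^2/2$, and $F_{ij}$ acts on $\C^2$ with norm $|F_{ij}|/\sqrt2$. So the last term has norm at most $\frac{\sqrt3}2|F_A|$. Hence $D_t$ is invertible if $|F_A|<\sqrt3$ on the slice. If $|F_A|\le\sqrt3$, every element of its kernel is parallel.

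If $D_t$ is invertible for $s\le t\le s'$, the Atiyah--Patodi--Singer theorem \cite{APS} gives
\begin{equation}\label{eq:aps}
E(A;s,s')=\tfrac12|\eta(D_{s'})-\eta(D_s)|.
\end{equation}
The $\eta$-invariant is locally bounded, and the classes $[A_t]$ lie in a compact set. This proves (a).

Let $[A]\in\moduli_{\sqrt3}$. If every $D_t$ is invertible, then $A$ has finite energy by \eqref{eq:aps}, so $[A_t]$ tends to the trivial connection as $t\to\pm\infty$. The $\eta$-invariant is continuous there, and \eqref{eq:aps} shows that $A$ is flat. Otherwise some $D_t$ has a non-zero parallel spinor in its kernel. This is a parallel homomorphism from the dual spinor bundle to $\C^2$. The spinor bundle has holonomy $SU(2)$, so $A_t$ is gauge equivalent to the spin connection. The same applies to $I$. Thus $A$ and a translate of $I$ are gauge equivalent on one slice. In temporal gauge they then agree to infinite order along it, and they are gauge equivalent by unique continuation \cite{Taubes2}.
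\end{proof}

\section{Chains of instantons}\label{sec:chains}

\subsection{The ADHM construction}
We recall the facts that we need; see \cite{ADHM,DHKM}. An ADHM datum is a quaternionic $(k+1)\times k$ matrix $\hat M$ whose upper square block $M$ is symmetric, such that
\[
R(\xi)=\hat M(\xi)^\dagger\hat M(\xi),\qquad \hat M(\xi):=\hat M-\xi\binom{1_k}{0},
\]
is real and invertible for every $\xi\in\Hq$. The bundle $\ker\hat M(\xi)^\dagger$, with its induced connection, is an instanton of charge $k$. (We orient $X$ so that it is ASD.) By removal of singularities \cite{Uhlenbeck} and the ADHM theorem, every non-flat ASD connection of finite energy over $X$ arises in this way. Changing the basis of $\R^k$ by $O(k)$, or multiplying the last row by a unit quaternion, does not change the gauge equivalence class.

Let $v$ be a unit vector in $\ker\hat M(\xi)^\dagger$, and $v'$ the vector of its first $k$ entries. Then
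\begin{equation}\label{eq:curv}
F=v'^\dagger\,d\xi\wedge R^{-1}d\bar\xi\,v'.
\end{equation}
Osborn's formula \cite{Osborn,DHKM}, written for the metric of $X$, is
\begin{equation}\label{eq:osborn}
|F|^2=-\tfrac12\D\log\det R,\qquad
\D=|\xi|^4\Delta_{\R^4}^2=(\partial_t^2+\Delta_{S^3})^2-4\partial_t^2.
\end{equation}
Our Laplacians have non-positive spectrum. On spherical harmonics of degree $1$, $2$ and $4$, the operator $\D$ is respectively
\begin{equation}\label{eq:Dharm}
\partial_t^4-10\partial_t^2+9,\qquad\partial_t^4-20\partial_t^2+64,\qquad\partial_t^4-52\partial_t^2+576.
\end{equation}

\subsection{Construction of the chains}
Let $\Q_\delta$ be the set of sequences $x=(a_j,\varepsilon_j,q_j)_{j\in\Z}$ with
\[
a_j\in\Hq,\quad|a_j|\le\delta^2,\qquad0\le\varepsilon_j\le\delta,\qquad q_j\in S^3.
\]
It is compact in the product topology. For quaternionic matrices indexed by $\Z\times\Z$ put $\norm Y=\sup(1+|j-l|)^2|Y_{jl}|$. Then $\norm{YY'}\le C\norm Y\norm{Y'}$, and the operator norm on $\ell^2(\Z;\Hq)$ is at most $C\norm Y$. Let $S$ be the unitary matrix whose only non-zero entries are $S_{j+1,j}=q_j$.

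\begin{lemma}\label{lem:U}
There is $c_0>0$ such that, for small $\delta$ and $x\in\Q_\delta$, there is a unique unitary matrix $U$ with $\norm{U-S}\le c_0$ and
\begin{equation}\label{eq:U}
U_{jj}=a_j,\quad U_{j+1,j}=r_jq_j\ \ (r_j>0),\quad U_{jl}=\varepsilon_j\cdots\varepsilon_{l-1}U_{lj}\ \ (j<l).
\end{equation}
It satisfies $\norm{U-S}\le C\delta$. Its entries are continuous on $\Q_\delta$, and $U$ is Lipschitz for the supremum norm of the parameters.
\end{lemma}

\begin{proof}
Let $\tau N$ be the strictly upper triangular matrix with entries $\varepsilon_j\cdots\varepsilon_{l-1}N_{lj}$. Then $\norm{\tau N}\le\delta\norm N$. The conditions \eqref{eq:U} mean that $U=S+Y$ with
\[
Y=SZ+Y',\qquad Y'=\diag(a_j)+\tau(S+SZ),
\]
where $Z$ is lower triangular with real diagonal $r_j-1$. The equation $U^\dagger U=1$ becomes
\begin{equation}\label{eq:Z}
Z=-\Pi(S^\dagger Y'+Y'^\dagger S+Y^\dagger Y),
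\end{equation}
where $\Pi$ keeps the strictly lower triangular part and half of the diagonal. The right-hand side is a contraction on a fixed small ball, and it is $O(\delta)$ at $Z=0$. The iterates have continuous entries and converge uniformly. Finally, $U$ is invertible because it is close to $S$.
\end{proof}

Put $t_0=0$ and $t_{j+1}=t_j-\log\varepsilon_j$. Let $J\ni0$ be the interval of indices for which $t_j$ is finite; the other $t_j$ are $\pm\infty$. Define
\[
c_j=(1+e^{2(t-t_j)})^{-1/2},\qquad s_j=(1+e^{2(t_j-t)})^{-1/2},
\]
and
\[
\Gamma(t,\theta)=U\diag(c_j)-\theta\diag(s_j).
\]
By \eqref{eq:U} we have $c_js_lU_{lj}=c_ls_jU_{jl}$. Hence $\Gamma^\dagger\Gamma=1-K$, where $K$ is the real symmetric matrix
\begin{equation}\label{eq:K}
K_{jl}=2c_js_l\ip\theta{U_{lj}}.
\end{equation}
If $t_i\le t\le t_{i+1}$ and $j\le l$, then $c_js_l\le\delta^{\max(l-j,\,i-j,\,l-i-1)}$. Therefore $\sum_{j,l}|K_{jl}|\le C\delta$, and the same holds for each derivative in $(t,\theta)$.

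So $\Gamma$ is bounded below, and the dimension of its cokernel is constant under norm continuous deformations. Move $t$ to $0$, and then scale $a$ and $\varepsilon$ to $0$. The columns become $-e_j\theta$ for $j<0$, $e_{j+1}q_j$ for $j>0$, and $(e_1q_0-e_0\theta)/\sqrt2$. Thus $\ker\Gamma^\dagger$ is a quaternionic line bundle over $X$. Let $A(x)$ be its induced connection. We call a translate of $A(x)$ a \emph{chain}, and the translated numbers $t_j$ $(j\in J)$ its \emph{centers}.

\begin{proposition}\label{prop:chain}
For small $\delta$, the connection $A(x)$ is ASD and $[A(x)]$ depends continuously on $x\in\Q_\delta$. If $J$ is finite, it is the ADHM instanton with $M_{lj}=U_{lj}e^{t_j}$ $(j,l\in J)$ and $\hat M^\dagger\hat M=\diag(e^{2t_j})$. In general
\begin{equation}\label{eq:density}
|F_{A(x)}|^2=\sum_{j\in J}3\sech^4(t-t_j)-\tfrac12\D\log\det(1-K),
\end{equation}
and the last term is $O(\delta)$. Moreover $E(A(x);s,s')$ differs from the number of centers in $[s,s']$ by at most $C$.
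\end{proposition}

\begin{proof}
If $x_n\to x$, then $\Gamma$, $\Gamma^\dagger$ and their derivatives converge strongly, locally uniformly on $X$. Applying the projection $P=1-\Gamma(1-K)^{-1}\Gamma^\dagger$ to a fixed vector gives local frames which converge in $C^\infty$. Two nearby projections $P,P'$ have ranges identified by $v\mapsto P'v/|P'v|$ for unit vectors $v$. Under this identification the connections differ by $O(\norm{P-P'}_{C^1})$, and similarly for higher derivatives. This proves continuity.

Let $J$ have $k<\infty$ elements. The columns of $\Gamma$ outside $J$ are $-e_j\theta$ on the left and $Ue_j$ on the right. They are orthonormal. By \eqref{eq:U} their orthogonal complement contains $e_j$ and $Ue_j$ for $j\in J$, and it has dimension $k+1$ because $\Gamma$ has a one dimensional cokernel. The remaining columns are positive multiples of $Ue_je^{t_j}-e_j\xi$. These form an ADHM matrix with the stated properties, and
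\begin{equation}\label{eq:detR}
\det R=\det(1-K)\prod_{j\in J}(e^{2t}+e^{2t_j}).
\end{equation}
So \eqref{eq:osborn} gives \eqref{eq:density}. For infinite $J$, replace $\varepsilon_{\pm n}$ by $0$ and let $n\to\infty$.

Each term $3\sech^4(t-t_j)$ has integral $8\pi^2$. After integration over $S^3$, the last term of \eqref{eq:density} is the $t$-derivative of a bounded function. This gives the last assertion.
\end{proof}

Call $x$ \emph{reduced} if $a_j=0$ for $j\notin J$, and $(\varepsilon_j,q_j)=(0,1)$ unless $j,j+1\in J$.

\begin{lemma}\label{lem:recognize}
Let $\delta$ be small, and let $\hat M$ be an ADHM datum with $\hat M^\dagger\hat M=\diag(e^{2t_1},\dots,e^{2t_k})$. Suppose that
\[
\varepsilon_j:=e^{t_j-t_{j+1}}\le\delta,\qquad a_j:=M_{jj}e^{-t_j}\ \text{ satisfies }|a_j|\le\delta^2.
\]
Then its instanton is the chain with centers $t_j$ given by the reduced sequence with these $a_j,\varepsilon_j$ and with $q_j=M_{j+1,j}/|M_{j+1,j}|$.

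Consequently, for any $x\in\Q_\delta$, replacing $x$ by the reduced sequence with the same parameters inside $J$ does not change $[A(x)]$.
\end{lemma}

\begin{proof}
The matrix $U_{lj}=\hat M_{lj}e^{-t_j}$ has orthonormal columns. Add a column $0$, supported in the rows $1,\dots,k+1$, to make it unitary. Put $Ue_j=e_{j+1}$ for $j<0$ and $j>k$, and put the remaining $a_j,\varepsilon_j$ equal to zero. The last condition of \eqref{eq:U} holds, so $|U_{jl}|\le\delta^{l-j}$ for $j<l$.

We show by descending induction on $j$ that
\[
|U_{mj}|\le C_1\delta(1+m-j)^{-2}\quad(m\ge j+2),\qquad|U_{j+1,j}|=1-O(\delta^2).
\]
Suppose this holds for all columns $l>j$. Then $W=(U_{ml})_{m\ge j+2,\,l\ge j+1}$ is within $O(C_1\delta)$ of a shift with unit weights. Hence $\norm{(W^\dagger)^{-1}}\le C$, with $C$ independent of $C_1$ once $\delta$ is small. By orthogonality, the $l$-th entry of $W^\dagger(U_{mj})_{m\ge j+2}$ is
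\[
-\sum_{m\le j+1}\bar U_{ml}U_{mj}=O\bigl(\delta(1+l-j)^{-2}\bigr).
\]
This gives the first estimate for a suitable absolute constant $C_1$. The second follows because the column has length one.

Multiplying the column $0$ and the row $k+1$ by unit quaternions, we arrange $q_0=q_k=1$. Now $\norm{U-S}\le C\delta$, so $U$ is the matrix of Lemma \ref{lem:U}. This proves the first assertion, and hence the second for finite $J$. The general case follows by continuity.
\end{proof}

\subsection{The profile of the curvature}
Define
\[
p_0(x,\theta)=\max_{|t|\le1}|F_{A(x)}(t,\theta)|^2,
\]
and let $p_j(x,\theta)$ be the same function of the sequence shifted by $j$. For $j\in J$ it is the maximum over $|t-t_j|\le1$. At distance more than $1$ from all centers, \eqref{eq:density} gives $|F_{A(x)}|^2<1$. The uniqueness in Lemma \ref{lem:U} gives three symmetries.

\begin{itemize}
\item[(S1)] If $g\in SO(4)$ acts on all $a_j$ and $q_j$, then $A(gx)$ is the rotation of $A(x)$ by $g$, and $p_j(gx,g\theta)=p_j(x,\theta)$. (For $g\xi=u\xi\bar v$, replace $U$ by $uU\bar v$.)
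\item[(S2)] Changing the signs of any of the $q_j$ changes neither $[A(x)]$ nor $p_j$. (Conjugate $U$ by a diagonal matrix of signs.)
\item[(S3)] If $\tilde x_j=(\bar a_{-j},\varepsilon_{-j-1},\bar q_{-j-1})$, then $p_0(\tilde x,\bar\theta)=p_0(x,\theta)$. (Take $\tilde U_{jl}=\bar U_{-l,-j}$ and replace $t$ by $-t$.)
\end{itemize}

By (S1) and (S2), $p_j$ is unchanged under $(a,\theta)\mapsto(-a,-\theta)$. The same substitutions show that, if $a=0$, then $U_{lj}=0$ whenever $l-j$ is even.

\begin{lemma}\label{lem:series}
Fix $R_0\ge1$, and write $a_j=\sigma^2b_j$, $\varepsilon_j=\sigma y_j$ with $|b_j|,y_j\le R_0$. For small $\sigma$,
\[
p_0(x,\theta)=3+\sum_{m\ge2}\sigma^mp^{(m)}(b,y,q,\theta).
\]
The function $p^{(m)}$ depends only on $\theta$ and the variables with index $|j|\le Cm$. It is smooth, and its derivatives of order $k$ are bounded by $C_kC^m$. The constants depend on $R_0$. The first coefficient is
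\begin{equation}\label{eq:p2}
p^{(2)}=12\ip{b_0}\theta+16\sum_{j=-1,0}y_j^2\bigl(4\ip\theta{q_j}^2-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$, $t$, and the real components of $b_j,y_j,q_j,\theta$ take complex values in fixed neighborhoods of their ranges, with $|t|\le1$ in the real range. Extend $\dagger$ complex linearly and $\ip\cdot\cdot$ complex bilinearly. Equation \eqref{eq:Z} is still a contraction for small $|\sigma|$, so $U$ is bounded and holomorphic.

In \eqref{eq:Z} every term containing $Z$ has a further factor of $Z$ or $\sigma$. By induction on $m$, the coefficient of $\sigma^m$ in $Z_{jl}$ vanishes for $|j-l|>Cm$, and involves only variables with index within $Cm$ of $j$. For $j\le l$ we have
\begin{equation}\label{eq:cs}
c_js_l=O\bigl(\sigma^{\max(0,-j)+\max(0,l)}\bigr).
\end{equation}
Hence $\log\det(1-K)=-\sum_n\tr K^n/n$ is bounded and holomorphic, and its coefficient of $\sigma^m$ involves only indices $|j|\le Cm$.

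Put $Y_j=\ip\theta{q_j}^2$. To second order only $K_{00}$, $K_{01}$ and $K_{-1,0}$ contribute:
\begin{equation}\label{eq:logdet2}
\begin{split}
-\log\det(1-K)=\sigma^2\bigl[&\ip\theta{b_0}\sech t+2y_0^2(1+\tanh t)Y_0\\
&+2y_{-1}^2(1-\tanh t)Y_{-1}\bigr]+O(\sigma^3).
\end{split}
\end{equation}
Thus $|F|^2=3\sech^4t+O(\sigma^2)$. It has a unique maximum in $t$, which is non-degenerate and lies at $t=O(\sigma^2)$. The implicit function theorem and Cauchy's estimates give the expansion and its bounds.

The coefficient $p^{(2)}$ is the value at $t=0$ of $\frac12\D$ applied to the bracket in \eqref{eq:logdet2}. Terms odd in $t$ do not contribute, and $Y_j-\frac14$ is a spherical harmonic of degree $2$. So \eqref{eq:Dharm} gives \eqref{eq:p2}.
\end{proof}

\section{Every connection near the threshold is a chain}\label{sec:complete}

We write $\av$ for the average over $\theta\in S^3$.

\begin{lemma}\label{lem:finite}
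For each small $\delta>0$ there is $d'>\sqrt3$ such that every non-flat element of $\moduli_{d'}$ of finite energy is a translate of $A(x)$ for some $x\in\Q_\delta$.
\end{lemma}

\begin{proof}
Take an ADHM datum with $\hat M^\dagger\hat M=\diag(e^{2t_j})$ and $t_1\le\dots\le t_k$. Define $U_{lj}=\hat M_{lj}e^{-t_j}$, and define the $k\times k$ matrix $K$ by \eqref{eq:K}. Then \eqref{eq:detR} and \eqref{eq:density} hold. Since $1-K>0$ and $K$ is odd in $\theta$, its eigenvalues lie in $(-1,1)$.

Put $f=R^{-1}$. The derivatives $\partial_\mu R$ are $-2$ times the real components of $M-\xi$, and $(M-\xi)f(M-\xi)^\dagger=1-v'v'^\dagger$. Therefore
\[
\Delta_{\R^4}\log\det R=8\tr f-\sum_\mu\tr(f\,\partial_\mu R\,f\,\partial_\mu R)=4\tr f+4v'^\dagger fv'.
\]
We also have $|\xi|^2\Delta_{\R^4}=\partial_t^2+2\partial_t+\Delta_{S^3}$ and $\partial_tR=R-\hat M^\dagger\hat M+|\xi|^2$. It follows that
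\begin{equation}\label{eq:identity}
(\partial_t^2+\Delta_{S^3})\log\det R=2\tr\bigl(K(1-K)^{-1}\bigr)+4|\xi|^2v'^\dagger fv'.
\end{equation}
Write the real positive matrix $f$ as a sum of real positive matrices of rank one in \eqref{eq:curv}. The triangle inequality gives $|F|\le4\sqrt3\,|\xi|^2v'^\dagger fv'$ on $X$. (The constant is read off from $I$, for which equality holds.)

Let $u=\partial_t^2\av\log\det R$. This function is bounded, and $(4-\partial_t^2)u=2\av|F|^2$ by \eqref{eq:osborn}. Averaging \eqref{eq:identity} now gives
\begin{equation}\label{eq:Theta}
2\av\tr K^2\le\frac12\int_\R e^{-2|t-s|}\av|F|^2(s)\,ds-\frac1{\sqrt3}\av|F|(t).
\end{equation}
For fixed $t$ the right-hand side is a continuous function on $\moduli_2$. It vanishes on $\moduli_{\sqrt3}$ by Lemma \ref{lem:threshold}, since both terms equal $\sech^2t$ for $I$. By compactness and translation invariance it is $o(1)$ on $\moduli_{d'}$ as $d'\downarrow\sqrt3$, uniformly in $t$.

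Since $K$ is linear in $\theta$, we get $\tr K^2\le4\av\tr K^2=o(1)$, uniformly in $k$, $t$ and $\theta$. In particular $K_{jj}(t_j,\theta)=\ip\theta{U_{jj}}$ shows that $U_{jj}=o(1)$.

Next, $\partial_tK=-\frac12(HK+KH)$ with $H=\diag\tanh(t-t_j)$. So the $t$-derivatives of $K$ up to fourth order are $o(1)$ in the Hilbert--Schmidt norm. Since $\av\log\det(1-K)=\frac12\av\log\det(1-K^2)$, formula \eqref{eq:density} gives
\[
\sum_j3\sech^4(t-t_j)=\av|F|^2+o(1)\le3+o(1).
\]
Taking $t=t_j$, we see that all gaps $t_{j+1}-t_j$ tend to infinity uniformly. Lemma \ref{lem:recognize} now applies.
\end{proof}

\begin{proposition}\label{prop:complete}
For $d>\sqrt3$ close to $\sqrt3$, every non-flat element of $\moduli_d$ is a translate of $A(x)$, where $x$ is reduced and, for all $j\in\Z$,
\begin{equation}\label{eq:apriori}
p_j(x,\cdot)\le d^2,\qquad|a_j|+\varepsilon_j^2\le C(d^2-3).
\end{equation}
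\end{proposition}

\begin{proof}
Fix a small $\delta$, and take $d'$ from Lemma \ref{lem:finite}. Let $\mu>0$ be small. By Lemma \ref{lem:threshold} there is $\ell$ such that every element of $\moduli_{\sqrt3}$ is, in some gauge, within $\mu$ of the product connection in $C^4$ over $0\le t\le1$ or over $\ell\le t\le\ell+1$. This condition is open, so it holds on $\moduli_d$ for $d$ close to $\sqrt3$.

Let $[A]\in\moduli_d$ be non-flat. Cut it off to a flat connection in two such slabs, one in $t>n$ and one in $t<-n$, and apply Lemma \ref{lem:pert}. We obtain ASD connections $A_n$ with $|F|\le d+C\mu\le d'$, and with $|F|\le C\mu$ outside a compact set. They have finite energy by Lemma \ref{lem:threshold}. Any limit of the corrections $\phi_n$ is a small solution of the equation for $A$ itself, so it is zero. Thus $[A_n]\to[A]$.

For large $n$, the connection $A_n$ is a chain with parameters in $\Q_\delta$. Some center stays bounded, since otherwise \eqref{eq:density} gives $|F_A|^2\le C\delta$ and $A$ is flat. Give this center the index $0$. By compactness of $\Q_\delta$, the connection $A$ is a translate of some $A(x)$. We can take $x$ reduced. Then $p_j\le d^2$ for $j\in J$, and $p_j=3$ for $j\notin J$.

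The function \eqref{eq:p2} has mean zero. It vanishes identically only if $b_0=0$ and $y_{-1}=y_0=0$, since a non-zero symmetric matrix of rank at most two is not a multiple of $1_4$. By homogeneity and compactness its maximum is at least $c(|b_0|+y_{-1}^2+y_0^2)$. Apply Lemma \ref{lem:series} with $R_0=1$ and $\sigma^2=\sup_j\max(|a_j|,\varepsilon_j^2)\le\delta^2$. We get $c\sigma^2-C\sigma^3\le d^2-3$, which proves \eqref{eq:apriori}.
\end{proof}

\section{The densest chain}\label{sec:densest}

\subsection{Expansion to sixth order}
We keep the notation of Lemma \ref{lem:series}, and put
\[
k_j=K_{j,j+1}^2=4c_j^2s_{j+1}^2r_j^2Y_j.
\]

\begin{lemma}\label{lem:six}
Let $a=0$. For $|t|\le1$,
\[
|F|^2=\Psi+\tfrac12\D(k_0k_1+k_{-2}k_{-1})+O(\sigma^7),
\]
where $\Psi$ depends only on $\sigma,t,\theta,y,q_{-1},q_0$. Moreover
\begin{equation}\label{eq:k0k1}
k_0k_1=16\sigma^6y_0^4y_1^2\,\frac{\ip\xi{q_0}^2\ip\xi{q_1}^2}{1+|\xi|^2}+O(\sigma^7),
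\end{equation}
and $k_{-2}k_{-1}$ is $O(\sigma^6)$, with leading term involving no $q_j$ other than $q_{-2},q_{-1}$.
\end{lemma}

\begin{proof}
The matrix $S^\dagger Y'$ has zero diagonal, so \eqref{eq:Z} gives $r_j=1+O(\sigma^2)$. We claim that $r_j$ is independent of $q$ modulo $O(\sigma^5)$.

The entries $U_{j,j+2}$ vanish by parity, and the entries $U_{jl}$ with $l\ge j+3$ are $O(\sigma^4)$. Replace $\tau$ by its part on the first superdiagonal. This changes $Y$ by $O(\sigma^4)$. It changes the diagonal of $Z$ by $O(\sigma^5)$, because that diagonal comes only from $Y^\dagger Y$. For the modified equation, the solution for general $q$ is $\diag(g_j)\,U^1\diag(h_j)$. Here $U^1$ is the real solution for $q\equiv1$, and the unit quaternions $g_j,h_j$ are chosen recursively so that $g_{j+1}h_j=g_jh_{j+1}=q_j$. So the modified $r_j$ do not depend on $q$, and the claim follows.

Expand $\log\det(1-K)$ as a sum over closed paths of indices. We have $K_{jl}=0$ for even $l-j$, and $K_{jl}=O(\sigma^{|l-j|+1})$ for $|l-j|\ge3$. Thus a closed path with a step of length at least $3$ contributes $O(\sigma^7)$. By \eqref{eq:cs}, the other paths give
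\begin{equation}\label{eq:logdet6}
\begin{split}
\log\det(1-K)={}&\log(1-k_{-1}-k_0)-\sum_{j\ne-1,0}k_j\\
&-k_0k_1-k_{-2}k_{-1}+O(\sigma^7).
\end{split}
\end{equation}
By the claim, the first term involves only $q_{-1},q_0$ to this order.

Modulo $O(\sigma^7)$, each $k_j$ with $j\ge1$ is a combination of $\ip\xi{q_j}^2$ and $|\xi|^2\ip\xi{q_j}^2$, the latter with a coefficient independent of $q$. The operator $\D$ kills the first function, and sends the second to a function independent of $q_j$. The terms with $j\le-2$ are treated in the same way after $t\mapsto-t$.

Finally, $k_0=2\sigma^2y_0^2(1+\tanh t)Y_0+O(\sigma^4)$ and $k_1=4\sigma^4y_0^2y_1^2e^{2t}Y_1+O(\sigma^6)$. This gives \eqref{eq:k0k1}, and $k_{-2}k_{-1}$ is symmetric to it.
\end{proof}

\subsection{The periodic chain}
Let $x^*$ be the sequence
\[
a_j=0,\qquad\varepsilon_j=\sigma,\qquad q_j=\mathbf i^{\,j},
\]
and put $A_\sigma=A(x^*)$ and $T=-\log\sigma$. By (S2), $A_\sigma$ has period $2T$. By Proposition \ref{prop:chain}, $\rho(A_\sigma)=1/T$. Write $\theta=z+z'\mathbf j$ with $z,z'\in\C$, and put $p^*=p_0(x^*,\cdot)$.

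\begin{lemma}\label{lem:crystal}
We have $p_j(x^*,\cdot)=p^*$ for all $j$. The function $p^*$ depends only on $z$, and it is invariant under $z\mapsto\bar z$ and $z\mapsto\mathbf iz$. For small $\sigma$ its maximum is attained at $\theta=\pm1,\pm\mathbf i$. Hence $d(\sigma):=\norm{F_{A_\sigma}}_{L^\infty}$ satisfies
\begin{equation}\label{eq:dsigma}
d(\sigma)^2=p^*(1)=3+32\sigma^2+O(\sigma^4),
\end{equation}
and the right-hand side is a convergent power series in $\sigma$.
\end{lemma}

\begin{proof}
Rotations of $z'$ fix $x^*$, and $(z,z')\mapsto(\bar z,\bar z')$ fixes it up to signs. So $p^*$ depends only on $z$ and is invariant under conjugation. The sequence $\tilde x^*$ of (S3) is the shift of $x^*$ by one, so $p_1=p_0$. This shift is also the rotation $z\mapsto\mathbf iz$ of $x^*$. The symmetry statements follow.

For fixed $\psi$, \eqref{eq:p2} gives
\[
p^*(e^{\mathbf i\psi}\cos\chi+\mathbf j\sin\chi)=3+32\sigma^2\cos2\chi+O(\sigma^3)
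\]
in $C^2$. This function of $\chi$ is even and $\pi$-periodic, so the derivative of the error is $O(\sigma^3|\sin2\chi|)$. Its maximum is therefore at $\chi=0$.

It remains to study $p^*(e^{\mathbf i\psi})$. This is even and $\pi/2$-periodic in $\psi$. We compute its $\psi$-dependent part to order $\sigma^4$, using $Y_0+Y_{-1}=|z|^2$ and $Y_0-Y_{-1}=\mathrm{Re}\,z^2$. Terms linear in the $Y_j$ contribute only constants and $\cos2\psi$, and the latter cancels by periodicity. There are two other contributions.

First, the maximum in $t$ moves. By \eqref{eq:logdet2} and \eqref{eq:Dharm}, the $t$-derivative of $|F|^2$ at $t=0$ is, to second order,
\[
\sigma^2\,\mathrm{Re}\,z^2\cdot(\partial_t^5-20\partial_t^3+64\partial_t)\tanh t\,\big|_{t=0}=120\sigma^2\,\mathrm{Re}\,z^2.
\]
Since $3\sech^4t=3-6t^2+\cdots$, the maximum increases by $600\sigma^4(\mathrm{Re}\,z^2)^2$. This contributes $300\sigma^4\cos4\psi$.

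Second, the quadratic part of the first term in \eqref{eq:logdet6} contributes $\sigma^4\D\bigl(|z|^2+\tanh t\,\mathrm{Re}\,z^2\bigr)^2$ at $t=0$. The cross term is odd in $t$. The only other part which depends on $\psi$ comes from $\frac12\tanh^2t\,\mathrm{Re}\,z^4$, and $\mathrm{Re}\,z^4$ is a harmonic of degree $4$. By \eqref{eq:Dharm} it contributes $\frac12(-16-104)\sigma^4\cos4\psi$. Altogether
\[
p^*(e^{\mathbf i\psi})=\mathrm{const}(\sigma)+240\sigma^4\cos4\psi+O(\sigma^5)
\]
in $C^2$. The derivative of the error is $O(\sigma^5|\sin4\psi|)$ by symmetry, so the maximum is at $\psi=0$.

There is no term of order $\sigma^3$ in $p^*$, by \eqref{eq:logdet6} and $r_j=1+O(\sigma^2)$. This proves \eqref{eq:dsigma}.
\end{proof}

\subsection{The packing inequality}
Let $d=d(\sigma)$, and let $x$ satisfy \eqref{eq:apriori}. Write $a_j=\sigma^2b_j$ and $\varepsilon_j=\sigma y_j$. Then $|b_j|,y_j\le R_0$ for an absolute constant $R_0$. Put
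\[
N_j=(y_j-1)^2+\ip{q_{j-1}}{q_j}^2,\qquad G_j=1-\ip{q_{j-1}}{q_{j+1}}^2.
\]
All of $b_j,N_j,G_j$ vanish if and only if $x$ is a rotation of $x^*$ up to signs.

\begin{proposition}\label{prop:key}
If $\sigma$ is small, then for all integers $m<n$,
\[
\sum_{j=m}^{n-1}(y_j-1)+c\sigma^4\sum_{j=m}^{n-1}\bigl(|b_j|^2+N_j+G_j\bigr)\le C.
\]
In particular, for $m<n$ in $J$,
\begin{equation}\label{eq:key}
t_n-t_m\ge(n-m)T-C+c\sigma^4\sum_{j=m}^{n-1}\bigl(|b_j|^2+N_j+G_j\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The second assertion follows from the first, since $y_j-1\ge\log y_j=T-(t_{j+1}-t_j)$.

Fix a small $\kappa>0$ depending only on $R_0$, and test $p_0$ at two points:
\[
L(x)=\sum_\pm\frac{1\pm\kappa\ip{b_0}{q_{-1}}}2\,p_0(x,\theta_\pm),\qquad
\theta_\pm=\frac{\pm q_{-1}+\kappa b_0}{|\pm q_{-1}+\kappa b_0|}.
\]
Then $L(x)\le d^2$, and $L(x^*)=d^2$ by Lemma \ref{lem:crystal}. We have $L=3+\sum_{k\ge2}\sigma^kL^{(k)}$, with the locality and bounds of Lemma \ref{lem:series}. Each $L^{(k)}$ is invariant under $SO(4)$, under sign changes of the $q_j$, and under $b\mapsto-b$. We estimate these coefficients from below.

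\emph{Step 1: dependence on $b$.} Let $b^\perp$ be the component of $b_0$ orthogonal to $q_{-1}$. Then $\theta_\pm=\pm q_{-1}+\kappa b^\perp+O(\kappa^2|b_0|^2)$. In \eqref{eq:p2} the linear term contributes $12\kappa|b_0|^2+O(\kappa^2|b_0|^2)$ to $L^{(2)}$. The other term is even in $\theta$, and its contribution changes by $O(\kappa^2|b_0|^2)$. Hence, for small $\kappa$,
\begin{equation}\label{eq:L2}
L^{(2)}\ge\kappa|b_0|^2+48y_{-1}^2-16y_0^2+64y_0^2\ip{q_{-1}}{q_0}^2.
\end{equation}
For $k\ge3$, evenness in $b$ gives
\[
L^{(k)}(b,y,q)=L^{(k)}(0,y,q)+O\Bigl(C^k\sum_{|j|\le Ck}|b_j|^2\Bigr).
\]
In Steps 2 and 3 we put $b=0$, so that $L=p_0(x,q_{-1})$.

\emph{Step 2: Taylor expansion at $x^*$.} The derivatives of $L^{(k)}$ in all the $q_j$ vanish at $x^*$. Indeed the rotations $\diag(1,-1,1,-1)$ and $\diag(1,1,-1,-1)$, followed by sign changes, fix $x^*$. Each coordinate direction tangent to $S^3$ at $q_j$ is reversed by one of them.

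The pair $(q_{-1},q_0)$ is within $C\sqrt{N_0}$ of an orthonormal pair, and $q_{j+1}$ is within $\sqrt{2G_j}$ of $\pm q_{j-1}$. We can therefore compare $x$ with a rotation of $x^*$, up to signs. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{split}
L^{(k)}(x)={}&L^{(k)}(x^*)+\sum_{|j|\le Ck}\beta_{kj}(y_j-1)\\
&+O\Bigl(C^k\sum_{|j|\le Ck}(N_j+G_j)\Bigr),
\end{split}
\end{equation}
with constants $|\beta_{kj}|\le C^k$. For an invariant function of $y$ and a single adjacent pair $(q_{j-1},q_j)$, the same argument gives \eqref{eq:taylor} with no $G$ in the error. By Lemma \ref{lem:six} this applies to $L^{(k)}$ for $k\le5$.

\emph{Step 3: the sixth coefficient.} By Lemma \ref{lem:six}, $L^{(6)}$ is the sum of two invariant functions of $y$ and an adjacent pair, and of $y_0^4y_1^2\Phi$, where
\[
\Phi=8\Delta_{\R^4}^2\frac{\ip\xi{q_0}^2\ip\xi{q_1}^2}{1+|\xi|^2}\bigg|_{\xi=q_{-1}}.
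\]
This is a polynomial in the three inner products of $q_{-1},q_0,q_1$, and it is even in each vector.

Suppose first that $q_0$ is orthogonal to the other two. Put $g(s)=(1+s)^{-1}$. For a homogeneous polynomial $P$ of degree $n$, and $s=|\xi|^2$,
\[
\Delta(Pg)=(\Delta P)g+P\bigl(4sg''+(8+4n)g'\bigr).
\]
For $P=\ip\xi{q_0}^2\ip\xi{q_1}^2$ we have $\Delta^2P=8$. At $\xi=q_{-1}$ we have $P=0$ and $\Delta P=2\ip{q_{-1}}{q_1}^2$. So
\[
\Phi=8\bigl[8g(1)+2\ip{q_{-1}}{q_1}^2(8g''(1)+40g'(1))\bigr]=32-128\ip{q_{-1}}{q_1}^2.
\]
In general, therefore, $\Phi=-96+128G_0+O(N_0+N_1)$. Also $128y_0^4y_1^2G_0\ge G_0-C(N_0+N_1)$, as one sees by separating the case $y_0,y_1\ge1/2$. Hence
\begin{equation}\label{eq:L6}
L^{(6)}(x)\ge L^{(6)}(x^*)+\sum_{|j|\le C}\beta_{6j}(y_j-1)+G_0-C\sum_{|j|\le C}N_j.
\end{equation}

\emph{Step 4: summation.} Sum the inequality $L(x)-L(x^*)\le0$ over the shifts of $x$ by $m,\dots,n-1$. Use \eqref{eq:L2} for $k=2$, \eqref{eq:L6} for $k=6$, and \eqref{eq:taylor} otherwise. Shifting indices in the sums costs $O(\sigma^2)$ in total, by the locality and bounds of the coefficients. Note that $L^{(2)}(x^*)=32$ and
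\[
32(y_j^2-1)+64y_j^2\ip{q_{j-1}}{q_j}^2\ge64(y_j-1)+cN_j.
\]
With all sums over $m\le j<n$, we obtain
\[
\begin{split}
(64\sigma^2+\beta)\sum(y_j-1)&+(c\sigma^2-C\sigma^3)\sum(|b_j|^2+N_j)\\
&+(\sigma^6-C\sigma^7)\sum G_j\le C\sigma^2,
\end{split}
\]
where $\beta=\sum_{k\ge3}\sigma^k\sum_j\beta_{kj}=O(\sigma^3)$. Divide by $64\sigma^2+\beta$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:peri}}\label{sec:proofs}

By \eqref{eq:dsigma}, the function $d(\sigma)$ is increasing, with real analytic inverse, for small $\sigma>0$. Choose $d_1$ so that the preceding sections apply for $\sqrt3<d<d_1$, and define $T(d)=-\log\sigma$ by $d=d(\sigma)$. This has the expansion stated in Theorem \ref{thm:main}.

For $d\le\sqrt3$, Lemma \ref{lem:threshold} shows that $\moduli_d$ is a point or a circle, and that all energy densities vanish. So we assume $\sqrt3<d<d_1$, and write $T=T(d)$.

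\subsection{The energy density}
By Proposition \ref{prop:complete} and \eqref{eq:key}, an element of $\moduli_d$ has at most $L/T+C$ centers in an interval of length $L$. Proposition \ref{prop:chain} gives $\rho(d)\le1/T$, and $A_\sigma$ attains this value. The connections $A_{\sigma'}$ with $\sigma'\uparrow\sigma$ show that $\rho_{peri}(d)=1/T$ as well. By \eqref{eq:MT},
\[
\dim(\moduli_d:\R)\ge\dim_{loc}(\moduli_d:\R)=8/T.
\]

\subsection{Upper bound on the mean dimension}
Let $\gamma>0$. We claim that there is $\ell$ with the following property. If we keep only the centers of a chain which lie in $[-\ell,L+\ell]$, with their parameters, then the resulting finite chain is within $\gamma$ of the original for $\dist_{[0,L]}$. Here the empty chain is the flat connection, and distances are taken in $\moduli_2$.

If not, after translating we find chains whose distance from their truncations exceeds $\gamma$, although all discarded centers tend to infinity. If no center stays bounded, both sequences tend to the flat connection by \eqref{eq:density} and Lemma \ref{lem:threshold}. Otherwise pass to limits in $\Q_\delta$. The two limits have the same $J$ and agree inside it. So they define the same connection by Lemma \ref{lem:recognize}, a contradiction.

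Next suppose that two finite reduced chains have the same number of centers, and that their $t_j,a_j,q_j$ differ by at most $\gamma$. Their matrices $U$ differ by $O(\gamma)$ by Lemma \ref{lem:U}. Hence the operators $\Gamma$ and the projections $P$ differ by $O(\gamma)$ in $C^1$, uniformly on $X$. The two connections are then within $C\gamma$ of each other in some gauge, with $C$ independent of the number of centers.

The truncated chains have $n\le(L+2\ell)/T+C$ centers, at most one in each unit interval. There are at most $2^{L+2\ell+2}$ choices for the occupied unit intervals. For each choice, $(C/\gamma)^{8n}$ sets suffice to fix all $t_j,a_j,q_j$ to accuracy $\gamma$. Theorem \ref{thm:LW} gives $\dim(\moduli_d:\R)\le8/T$.

\subsection{The local mean dimension at $A_\sigma$}
The Chern--Simons invariant $cs(B_t)\in\R/\Z$ of a slice is a continuous function on $\moduli_d$, and $E(B;0,t)$ is a continuous lift of it, up to a constant and a fixed sign. If $r$ is small and $\dist_\R([B],[A_\sigma])\le r$, then $cs(B_t)$ stays within $1/4$ of the corresponding value for $A_\sigma$. So the $r$-ball is contained in the closed invariant set
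\[
Y=\{[B]\in\moduli_d:\ |E(B;s,s')-(s'-s)/T|\le C'\ \text{ for all }s<s'\}
\]
for some $C'$.

An element of $Y$ is a chain with $J=\Z$ and $t_n-t_m\le(n-m)T+C''$. By \eqref{eq:key},
\[
\sum_{j\in\Z}(|b_j|^2+N_j+G_j)<\infty.
\]
Hence all limit points of its translates lie in the set $\mathcal C$ of rotations and translates of $A_\sigma$. By Poincar\'e recurrence every invariant probability measure on $Y$ is supported on $\mathcal C$. On $\mathcal C$ the flow acts through the compact group $SO(4)\times\R/2T\Z$, so it has zero entropy there. By the variational principle $Y$ has zero topological entropy. Theorem \ref{thm:LW} gives
\[
\dim_{[A_\sigma]}(\moduli_d:\R)\le\dim(Y:\R)=0.
\]
This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:peri}}
The inequality $\rho_{peri}(d)\le\lim_{d'\uparrow d}\rho(d')$ follows from the definitions, and Proposition \ref{prop:closing} gives the reverse inequality. If $\sqrt3<d'<d$, then $\rho(d')>0$ by Theorem \ref{thm:main}. So \eqref{eq:MT} and Proposition \ref{prop:closing} give
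\[
\dim_{loc}(\moduli_{d'}:\R)\le8\rho(d')<8\rho_{peri}(d)\le\dim_{loc}(\moduli_d:\R).
\]
The case $d'=\sqrt3$ follows from Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Let $\sigma$ be small and put $w=(3/p^*)^{1/2}$. By Lemma \ref{lem:series}, $w\to1$ in $C^\infty$ as $\sigma\to0$. The space $\moduli^w_{\sqrt3}$ is defined by the condition
\[
|F_A(t,\theta)|^2\le p^*(\theta).
\]
It contains $A_\sigma$ by Lemma \ref{lem:crystal}, so $\rho^w(\sqrt3)\ge1/T>0$. It is contained in $\moduli_{d(\sigma)}$. Hence each non-flat element is a chain satisfying \eqref{eq:apriori}, with $p_j(x,\cdot)\le p^*$ for $j\in J$. We show that $x$ is, up to signs, the image of $x^*$ under a rotation of $z$.

Let $\Pi_\C$ be the projection of $\R^4$ onto $\C$, and let $W_j$ be the real $4\times2$ matrix $(y_{j-1}q_{j-1},\,y_jq_j)$. By \eqref{eq:p2}, the coefficient of $\sigma^2$ in $p_j(x,\cdot)-p^*$ is
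\[
h_j(\theta)=12\ip{b_j}\theta+64\ip\theta{V_j\theta}-16\tr V_j,\qquad V_j=W_jW_j^{\mathsf T}-\Pi_\C.
\]
This is a sum of spherical harmonics of degrees $1$ and $2$. Put
\[
\nu_j=|b_j|+|\ip{q_{j-1}}{q_j}|+\sum_{l=j-1,j}\bigl(|y_l-1|+|q_l-\Pi_\C q_l|\bigr).
\]
We claim that
\begin{equation}\label{eq:nu}
\nu_j\le C\norm{h_j}_{L^\infty}.
\end{equation}
Since $\nu_j$ is bounded, we may assume that $\norm{h_j}_{L^\infty}$ is small. The vector $b_j$ and the trace-free part of $V_j$ are $O(\norm{h_j})$. Both $W_jW_j^{\mathsf T}$ and $\Pi_\C$ have least eigenvalue zero, so $V_j=O(\norm{h_j})$. Thus the columns of $W_j$ are within $O(\norm{h_j})$ of an orthonormal basis of $\C$. This proves \eqref{eq:nu}.

For $j\in J$, the inequality $p_j\le p^*$ gives $h_j\le C\sigma$. Since $h_j$ has mean zero and lies in a fixed finite dimensional space, $\nu_j\le C\sigma$. In particular $y_{j-1},y_j>0$, and so $J=\Z$. Put $\nu=\sup_j\nu_j\le C\sigma$.

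Fix $j$. There is a rotation $g$ of $z$ such that, up to signs, the variables $(b_l,y_l,q_l)$ of $x$ and of $gx^*$ differ by at most $C(1+|l-j|)\nu$ for all $l$. The second order profile of $x^*$ is invariant under $g$. So Lemma \ref{lem:series} gives
\[
0\le p^*-p_j(x,\cdot)=(p^*-p^*\circ g^{-1})-\sigma^2h_j+O(\sigma^3\nu).
\]
By the symmetries in Lemma \ref{lem:crystal}, the component of $p^*$ in harmonics of degree at most $2$ is a combination of $1$ and $|z|^2$. Hence $p^*-p^*\circ g^{-1}$ is orthogonal to all such harmonics.

The non-negative function $p^*-p_j$ therefore has mean $O(\sigma^3\nu)$. This bounds its $L^1$-norm, and hence its components of degrees $1$ and $2$. We conclude that $\norm{h_j}_{L^\infty}\le C\sigma\nu$. By \eqref{eq:nu} we get $\nu\le C\sigma\nu$, so $\nu=0$.

Thus $\moduli^w_{\sqrt3}$ is contained in the union of the flat connection and $\mathcal C$. It has zero topological entropy, and its mean dimension is zero. Each of its non-flat elements has profile $p^*\circ g^{-1}$, which has the same mean as $p^*$. So this profile cannot be everywhere smaller than $p^*$, and $\moduli^w_d$ is one point for $d<\sqrt3$. \qed

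\end{document}
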